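\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,tikz}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Colossal Dielectric Constants from Interfaces: Which Spectra Are Possible?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which dielectric spectra Maxwell-Wagner polarization can produce. Let conducting regions of any shape, with extent at most $L$ and conductivity at most $\sigma_g$, be separated by barriers at least $d$ thick. For a lattice permittivity $\eps_b$, the static dielectric constant and the high-frequency conductivity obey $\eps_s/[\eps_b(1+L/d)^2]+\sigma_\infty/\sigma_g\le1$. For $L/d\to\infty$ there is no other restriction: explicit microstructures reproduce every relaxation spectrum that obeys this inequality. In isotropic samples the largest $\eps_s$ is asymptotically $\eps_bL^2/3d^2$, far above the brick-layer value $\eps_bL/d$. A form of the inequality that needs data at only two frequencies also covers leaky and diffuse depletion layers.
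\end{abstract}

\maketitle

Dielectric constants above $10^3$ that persist over a wide temperature range are of obvious use in capacitors, and they have been reported for many non-ferroelectric oxides \cite{homes,review}. Such a colossal dielectric constant (CDC) usually appears as a low-frequency plateau that ends in a thermally activated relaxation step. Both the physical interpretation and the prospects for miniaturization depend on whether the plateau belongs to the homogeneous material or arises from charge accumulating at interfaces.

Lunkenheimer {\it et al.} \cite{source} showed for several compounds that a leaky capacitor in series with the bulk accounts for the data. They suggested that most CDCs are Maxwell-Wagner effects of this kind, and recommended varying the contacts and the sample geometry as a check. Later studies support this picture for CaCu$_3$Ti$_4$O$_{12}$ and doped rutile \cite{barrier}. Internal barriers escape these checks, however, and very different morphologies fit the same measurements \cite{cohen}. Intrinsic interpretations continue to be proposed \cite{hu,ramirez}. The usual yardstick in this debate is the brick-layer estimate $\eps_s\approx\eps_bL/d$, but it describes a single geometry. Elongated conductors are known to give larger values \cite{elongated}, and the capacitance density of interdigitated electrodes has been bounded in terms of their spacing \cite{aparicio}.

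Rigorous results are available from the theory of composites. The Bergman-Milton bounds and their refinements \cite{bergman,kern} contain no lengths and place no ceiling on $\eps_s$ when one phase conducts. Finite bounds exist for separated spheres \cite{torquato} and, through shape-dependent spectral estimates, for other separated particles \cite{bruno}. For random inclusions, finiteness has been proved under conditions that include a finite second moment of their diameters \cite{gerard}. To our knowledge, neither the optimal ceiling over all shapes nor the set of attainable spectra has been determined.

In this letter we give a necessary condition for a spectrum to be of Maxwell-Wagner origin, and we prove that it is also sufficient in the colossal limit. We first derive the condition for arbitrary geometry and extend it to realistic depletion layers. We then go through a series of microstructures, from the layered capacitor of Ref.~\cite{source} to structures that reproduce every allowed spectrum, and end with isotropic ceramics. We work throughout in linear, quasistatic continuum electrodynamics.

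The sample is either a slab between plane electrodes at $x=0$ and $x=h$, with no current through its side faces, or a periodic medium with the mean field along $x$. Brackets denote volume averages. The local permittivity and conductivity are arbitrary functions with $1\le\eps({\bf r})\le\eps_b$ and $0\le\sigma({\bf r})\le\sigma_g$. For the moment $\sigma$ vanishes outside closed sets $G_k$, called grains, which fill the volume fraction $f$. We make two geometric assumptions: distinct grains are at least $d$ apart, and $|x-c_k|\le L/2$ on $G_k$ for some $c_k$. An electrode, with any conductor attached to it, counts as a grain with $c_k=0$ or $h$. Grains need not be connected, so conducting regions closer than $d$ are simply grouped together. We put
\[
\kappa=1+L/d .
\]

Call a potential $u$ admissible if $u=x$ on the electrodes or, in the periodic case, if $u-x$ is periodic. The measured permittivity is $\eps^*=\eps'-i\eps''=\hat\eps(i\omega)$, where for real $p>0$ Dirichlet's principle gives
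\begin{equation}
\hat\eps(p)=\min_{u}\Big\langle\Big(\eps+\frac{\sigma}{\eps_0p}\Big)|\nabla u|^2\Big\rangle .
\label{dir}
\end{equation}
As recalled below, this is a superposition of Debye terms with a positive measure $\nu$,
\begin{equation}
\hat\eps(p)=\eps_\infty+\int\frac{d\nu(\tau)}{1+p\tau}.
\label{rep}
\end{equation}
The plateau value is $\eps_s=\hat\eps(0)$, and the high-frequency conductivity is $\sigma_\infty=\eps_0\int d\nu/\tau$. To compare spectra at different $L/d$ we use the reduced response
\[
F(\xi)=\frac{\hat\eps(\xi/\tau_0)}{\kappa^2\eps_b},\qquad
\tau_0=\frac{\kappa^2\eps_0\eps_b}{\sigma_g}.
\]
We prove three statements.

(i) {\it If $\eps({\bf r})=\eps_b$ everywhere, as for depletion layers, then for every geometry and every $L/d$}
\begin{equation}
\frac{\eps_s}{\kappa^2\eps_b}+\frac{\sigma_\infty}{\sigma_g}\le1 .
\label{sum}
\end{equation}

(ii) {\it For general $\eps({\bf r})\le\eps_b$, the possible limits of $F(\xi)$, $\xi>0$, as $L/d\to\infty$ are exactly the functions}
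\begin{equation}
F(\xi)=\int\frac{d\rho(\theta)}{1+\xi\theta},\qquad
\int\Big(1+\frac1\theta\Big)d\rho(\theta)\le1 ,
\label{class}
\end{equation}
{\it with $\rho$ a positive measure on $0<\theta<\infty$. Each of them is approached, uniformly in frequency, by periodic media made of one conductor and one insulator, both of permittivity $\eps_b$.}

(iii) {\it If the medium is periodic and isotropic and each grain fits in a ball of diameter $L$, then (i) holds with $\kappa^2$ replaced by $(\kappa^2+2)/3$. As $L/d\to\infty$, equality is approached at every value of $\sigma_\infty/\sigma_g$ between 0 and 1. Every spectrum (\ref{class}) whose second integral is at most $1/3$ is a limit of isotropic media.}

The two terms in Eq.~(\ref{sum}) are lower bounds for the volume fractions needed to store the charge and to deliver it. The content of (ii) is that nothing else limits the response.

Equation (\ref{rep}) is the standard spectral representation \cite{bergman}. Give vector fields the scalar product $({\bf A},{\bf B})=\av{\eps{\bf A}\cdot{\bf B}}$. Let $P$ project onto the gradients of differences of admissible potentials, and let $S$ be multiplication by $\sigma/\eps_0\eps$. The minimizing field ${\bf E}_\infty$ for $\sigma=0$ is orthogonal to the range of $P$. Minimizing Eq.~(\ref{dir}) over that range gives
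\[
\hat\eps(p)=\eps_\infty+\big({\bf A},(p+S^{1/2}PS^{1/2})^{-1}{\bf A}\big),
\]
with ${\bf A}=S^{1/2}{\bf E}_\infty$ and $\eps_\infty=({\bf E}_\infty,{\bf E}_\infty)\le\eps_b$. The spectral theorem yields Eq.~(\ref{rep}), with $1/\tau$ as the spectral variable. A pole at $p=0$ is excluded by Eq.~(\ref{cap}) below. For uniform $\eps$ the field ${\bf E}_\infty$ is uniform, so $\sigma_\infty=\eps_0({\bf A},{\bf A})=\av{\sigma}$.

To bound the plateau we surround each grain by a shell, in the spirit of the security-sphere method \cite{keller,torquato}. Let $s_k({\bf r})$ be the distance to $G_k$. The shells $s_k<d/2$ are disjoint. In the $k$th shell put
\begin{equation}
v=c_k+(x-c_k)\min\Big\{1,\frac{\kappa s_k}{|x-c_k|}\Big\},
\label{trial}
\end{equation}
and put $v=x$ elsewhere. In a periodic medium the $c_k$ are chosen to respect the periodicity. At $s_k=d/2$ we have $|x-c_k|\le(L+d)/2=\kappa s_k$, so $v$ is continuous. It is admissible and constant on each grain. Outside the grains it equals $x$ or $c_k\pm\kappa s_k$, so $|\nabla v|\le\kappa$. Inserting first $v$ and then $x$ in Eq.~(\ref{dir}) gives, for all $p>0$,
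\begin{align}
\hat\eps(p)&\le(1-f)\kappa^2\eps_b ,\label{cap}\\
\hat\eps(p)&\le\eps_b+f\sigma_g/\eps_0p .\label{res}
\end{align}
Equation (\ref{cap}) together with $\sigma_\infty=\av\sigma\le f\sigma_g$ proves (i).

In reduced form these bounds read $F\le1-f$ and $F\le\kappa^{-2}+f/\xi$. Consider any sequence of samples with $\kappa\to\infty$ along which $F$ converges. The rescaled measures in Eq.~(\ref{rep}) have mass at most 1. Along a subsequence they therefore converge weakly on $0\le\theta\le\infty$, and $f$ converges as well. Mass at $\theta=\infty$ does not contribute for $\xi>0$, and the second bound excludes mass at $\theta=0$. Letting $\xi\to0$ and $\xi\to\infty$ gives $\int d\rho\le1-f$ and $\int d\rho/\theta\le f$. This proves the necessity of Eq.~(\ref{class}).

If the grains lie in balls of diameter $L$ with centers ${\bf c}_k$, we replace $x-c_k$ in Eq.~(\ref{trial}) by the vector ${\bf r}-{\bf c}_k$, and $c_k$ by ${\bf c}_k$. The three components of the resulting ${\bf v}$ are admissible for the three field directions. Where the minimum is below 1 we have ${\bf v}={\bf c}_k+\kappa s_k\hat{\bf r}$, with $\hat{\bf r}$ the radial unit vector. The derivative of $\hat{\bf r}$ is orthogonal to $\hat{\bf r}$, so
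\begin{equation}
\sum_{\alpha=1}^3|\nabla v_\alpha|^2
=\kappa^2+2\Big(\frac{\kappa s_k}{|{\bf r}-{\bf c}_k|}\Big)^2\le\kappa^2+2 .
\label{trace}
\end{equation}
Elsewhere outside the grains the sum equals 3, which obeys the same bound. Averaging Eq.~(\ref{dir}) over the three directions proves the inequality in (iii).

Real depletion layers are leaky and diffuse, and real spectra cover a finite band. We therefore now allow $\sigma\le\sigma_b$ outside the grains and work at real frequency. Let ${\bf E}=\nabla u$ be the actual field and ${\bf j}$ the conduction current. The total current ${\bf J}={\bf j}+i\omega\eps_0\eps{\bf E}$ is divergence-free, so
\begin{equation}
i\omega\eps_0\eps^*=\av{{\bf J}\cdot\nabla v}
\label{weak}
\end{equation}
for every admissible $v$. Taking for $v$ the complex conjugate of $u$ gives
\begin{equation}
\eps'\ge\av{\eps|{\bf E}|^2},\qquad
\omega\eps_0\eps''=\av{|{\bf j}|^2/\sigma}.
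\label{power}
\end{equation}
For Ohm's law the first relation is an equality. Both relations survive carrier diffusion. Linearizing the drift-diffusion equations about equilibrium gives ${\bf j}=\sigma\nabla\psi$ and $\nabla\cdot{\bf j}=-i\omega\chi(u-\psi)$. Here $\psi$ is the electrochemical potential and $\chi\ge0$ is the chemical capacitance per volume. For blocking or ohmic ($\psi=u$) contacts, an integration by parts then yields
\[
\av{{\bf j}\cdot\nabla\bar u}=\av{|{\bf j}|^2/\sigma}+i\omega\av{\chi|u-\psi|^2},
\]
and the last term only increases $\eps'$.

The Cauchy-Schwarz inequality turns Eqs.~(\ref{weak}) and (\ref{power}) into
\[
|\eps^*|\le\sqrt{\av{\eps|\nabla v|^2}\,\eps'}
+\sqrt{\av{\sigma|\nabla v|^2}\,\eps''/\omega\eps_0}\,.
\]
Define
\begin{align*}
X(\omega)&=|\eps^*|^2\Big/\Big[\sqrt{\eps_b\eps'}+\sqrt{\sigma_b\eps''/\omega\eps_0}\,\Big]^2,\\
Y(\omega)&=\frac{\omega\eps_0}{\eps''}\Big[\max\big\{0,|\eps^*|-\sqrt{\eps_b\eps'}\,\big\}\Big]^2 .
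\end{align*}
The choice (\ref{trial}) gives $X\le(1-f)\kappa^2$, and the choice $v=x$ gives $Y\le f\sigma_g+\sigma_b$. Hence, for any two frequencies,
\begin{equation}
\frac{X(\omega_1)}{\kappa^2}+\frac{Y(\omega_2)-\sigma_b}{\sigma_g}\le1 .
\label{two}
\end{equation}
This test requires no circuit fit and no extrapolation. It allows frequency-dependent local parameters, as in hopping conduction, provided that their bounds hold at $\omega_1$ and $\omega_2$. For isotropic media Eq.~(\ref{trace}) again replaces $\kappa^2$ by $(\kappa^2+2)/3$.

We turn to the microstructures, all of which have $\eps=\eps_b$ and $\sigma=\sigma_g$ or 0. The simplest is a stack of conducting layers of thickness $L$ and insulating layers of thickness $d$, normal to the field. It repeats the series circuit of Ref.~\cite{source}, without leakage or hopping. Here $1-f=1/\kappa$, $\eps_s=\kappa\eps_b$ and $\sigma_\infty=f\sigma_g$, so Eq.~(\ref{sum}) is an equality at every $L/d$. This geometry spends nearly all of its volume on conduction, which is why its plateau grows only linearly with $L/d$. Equation (\ref{cap}) shows that the same is true of any ceramic with $1-f$ of order $d/L$.

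The second example shows that quadratic growth sets in at moderate $L/d$. Take plates of length $L$ and thickness $d$, parallel to the field and separated by gaps $d$, with adjacent rows shifted by half a period. This staggered pattern is familiar from mineralized tissue \cite{fratzl}. At $p\to0$ the plates are equipotentials. Each faces two plates of the next row, over a length $(L-d)/2$ each, and the two voltages add up to $L+d$. Their squares sum to at least $(L+d)^2/2$. Keeping only the energy in these gaps, and dividing by the area $2d(L+d)$ per plate, we find
\[
\eps_s\ge\eps_b\,(L^2-d^2)/8d^2 .
\]
At $L=100d$ this is more than twelve times the value for the stack.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\clip (0,0) rectangle (5.8,2);
\foreach \r in {0,1} \foreach \n in {-5,...,10} {
\fill[gray!45] (0.6*\n,\r) -- ++(0.4,0) -- ++(2.4,0.5) -- ++(-0.4,0) -- cycle;
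\draw (0.6*\n,\r+0.5) rectangle ++(0.4,0.5);}
\foreach \x/\y in {0/0,2.4/1}
\fill (\x,\y) -- ++(0.4,0) -- ++(2.4,0.5) -- ++(-0.4,0) -- cycle;
\end{scope}
\begin{scope}[xshift=6.6cm]
\fill (0,0) rectangle (1.7,0.2);
\fill (0,1.8) rectangle (1.7,2);
\foreach \x in {0,0.8,1.6} \fill (\x,0) rectangle ++(0.1,1.6);
\foreach \x in {0.4,1.2} \fill (\x,0.4) rectangle ++(0.1,1.6);
\end{scope}
\node at (2.9,-0.3) {(a)};
\node at (7.45,-0.3) {(b)};
\end{tikzpicture}
\caption{Microstructure that saturates Eq.~(\ref{sum}), not to scale. The field is horizontal. (a) Rows of slanted conducting leads alternate with rows of capacitor blocks (rectangles). Two successive leads of one chain are black. (b) Interior of a block.}
\label{fig}
\end{figure}

To reach the optimal constant and control the relaxation time, the capacitors must sit at the two ends of each grain and still occupy a finite share of the volume. The third example, Fig.~\ref{fig}, achieves this. Measure lengths in units of $L$, fix $0<f<1$, and set
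\[
d=\eta^3,\qquad t=\eta^4,\qquad \ell=1-2\eta,
\]
with $\eta$ small. The constants in $O(\eta)$ depend only on $f$. Let $w=N(d+2t)$, where $N$ is the largest integer with $w\le\eta-\eta^2/f$. Then $w=\eta[1-O(\eta)]$ and $N=(\eta/d)[1-O(\eta)]$.

The pattern does not depend on $z$. It is periodic under ${\bf a}_1=(\eta,0)$ and ${\bf a}_2=(\ell,\eta)$, with cell area $\eta^2$. A cell contains the conducting lead
\[
0\le y\le f\eta,\qquad 0\le x-\ell y/f\eta\le w,
\]
and the block $\ell\le x\le\ell+w$, $f\eta\le y\le\eta$, which joins this lead to its translate by ${\bf a}_2$. Conducting bars of height $d$ line the lower and upper edges of the block. The space between them is divided into $N$ vertical slots of width $d+2t$. A conducting finger of thickness $t$ runs along each side wall of a slot. One finger is attached to the lower bar and the other to the upper bar, and each stops at distance $d$ from the opposite bar. Neighboring slots are mirror images. The two fingers of a slot face each other across a gap $d$ over the height $H=(1-f)\eta-4d$.

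A grain consists of one lead and the two combs attached to its ends. Its extent is at most $1-\eta$ along $x$ and at most $2\eta$ along $y$. The inclination $\beta$ of the leads obeys $\sin\beta\ge f\eta$, so neighboring leads are at least $(\eta-w)\sin\beta\ge d$ apart. A block has the same clearance from the leads to its right in the row below, since it lies in the half-plane $x-\ell y/f\eta\le w$. The leads to its left end at horizontal distance at least $\eta-w$, which is also the spacing of the blocks in a row. The row above is equivalent by inversion, and all other rows are a distance of order $\eta$ away. Thus both geometric assumptions hold. The conducting fraction is $f+O(\eta)$.

We bound the response from below by Thomson's principle. For any periodic divergence-free ${\bf J}$ and any direction ${\bf n}$ of the mean field, the Cauchy-Schwarz inequality gives
\begin{equation}
p\eps_0\,\hat\eps_{\bf n}(p)\ge
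\frac{({\bf n}\cdot\av{\bf J})^2}{\av{|{\bf J}|^2/(\sigma+p\eps_0\eps_b)}} .
\label{thom}
\end{equation}
Send a current $I$, per unit length in $z$, along each chain of leads and blocks. Then $\av{\bf J}=I{\bf a}_2/\eta^2$. In a lead we take ${\bf J}$ uniform and parallel to its sides, with magnitude $I/(w\sin\beta)$. Its contribution to the cell integral in the denominator is at most
\[
\frac{I^2}{\sigma_gwf\eta}=\frac{I^2[1+O(\eta)]}{\sigma_gf\eta^2}.
\]
Each slot receives the current $I/N$. In the lower bar this current converges along straight lines, from the width $d+2t$ to the finger width $t$. It rises in the finger, decreasing linearly over the height $H$, while crossing the gap horizontally with uniform density $I/NH$. It leaves through the other finger and the upper bar in the same way. In bars and fingers $|{\bf J}|\le3I/Nt$, and their area per slot is $O(\eta^5)$. They contribute $O(\eta^5)I^2/(Nt^2\sigma_g)=O(\eta^{-1})I^2/\sigma_g$, which is smaller than the lead term by a factor $O(\eta)$. The gaps contribute
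\[
\frac{I^2d}{NHp\eps_0\eps_b}=\frac{I^2d^2[1+O(\eta)]}{(1-f)\eta^2p\eps_0\eps_b}.
\]
Since $\kappa d=1+\eta^3$, Eq.~(\ref{thom}) becomes, for all $\xi\ge0$,
\begin{align}
F_{\bf n}(\xi)&\ge[1-O(\eta)]\,({\bf n}\cdot{\bf a}_2)^2D_f(\xi),\label{low}\\
D_f(\xi)&=\Big[\frac1{1-f}+\frac{\xi}{f}\Big]^{-1}.\nonumber
\end{align}

For ${\bf n}$ along $x$ the matching upper bound follows from what we have already shown. Write $F=\kappa^{-2}+\int d\rho/(1+\xi\theta)$. Equation (\ref{cap}) and $\sigma_\infty=\av\sigma$ give $\int d\rho\le1-f+O(\eta)$ and $\int d\rho/\theta=f+O(\eta)$. The kernel is concave in $1/\theta$, so Jensen's inequality yields
\begin{equation}
F-\kappa^{-2}\le\Big[\frac1{\int d\rho}+\frac{\xi}{\int d\rho/\theta}\Big]^{-1}
\le[1+O(\eta)]D_f .
\label{up}
\end{equation}
Hence $F\to D_f$ uniformly in $\xi\ge0$. The limit is a single Debye step of strength $1-f$ and reduced time $\theta=(1-f)/f$, which saturates Eq.~(\ref{class}). Varying $f$ gives every value of $\theta$.

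General spectra follow by connecting such steps in parallel, as in Foster's network synthesis \cite{foster}. Patterns with fractions $f_1,\dots,f_M$ share the same lattice. Stack them periodically along $z$ in slabs of thickness $\mu_m\Lambda$, with $\sum\mu_m\le1$. Fill the remainder of the period $\Lambda$ with insulator, and insert insulating spacers of thickness $d$ between the slabs. Each plane $z={\rm const}$ of a trial potential is admissible for the two-dimensional problem. Therefore $F\ge\sum\mu_mF_m-O(1/\Lambda)$, where $F_m$ is the response of the $m$th pattern.

For the reverse bound, use the two-dimensional minimizer $u_m$ in each slab and $x$ in the remainder, and interpolate linearly across the spacers. Equation (\ref{cap}) gives $\av{|\nabla u_m|^2}\le\kappa^2$. Normalizing $\av{u_m-x}=0$, Poincar\'e's inequality then bounds the energy in a spacer independently of $p$. This gives $F\le\sum\mu_mF_m+\kappa^{-2}+O(1/\Lambda)$. Letting $\Lambda\to\infty$ and then $\eta\to0$, we obtain $F\to\sum\mu_mD_{f_m}$.

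Now any function (\ref{class}) equals $\int D_f\,d\mu$, with $f=1/(1+\theta)$ and $d\mu=(1+1/\theta)d\rho$ of total mass at most 1. It is thus a uniform limit of such finite sums, and a diagonal sequence of media converges to it for all $\xi\ge0$. Convergence at $\xi=0$ means that the measures converge weakly without loss of mass. The kernels $1/(1+i\omega\tau_0\theta)$ are bounded and equicontinuous in $\ln\theta$, so the convergence is uniform in $\omega$. This completes the proof of (ii).

Our last example is an isotropic ceramic. Cut the medium just constructed into slices of thickness at most $\eta$ along $z$, separated by gaps $d$. Each grain then fits in a ball of diameter 1. The cuts reduce the lower bound (\ref{low}) by a relative amount $O(\eta^2)$, and they cannot increase $F_{xx}$. Equation (\ref{cap}), applied along $y$ and $z$ with the small extents in those directions, gives $F_{yy},F_{zz}=O(\eta^2)$. Up to vanishing errors, the reduced tensor is therefore at least ${\rm diag}(F,0,0)$ in axes aligned with ${\bf a}_2$, and its trace is at most $F$.

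We mix rotated copies by Schulgasser's lamination scheme \cite{schulgasser}. At each step the layers are much thicker than the preceding microstructure, and grains within $d$ of an interface are removed. For $p>0$ all coefficients lie between positive constants. Homogenization theory then allows each region to be replaced by its effective tensor, and changes in a vanishing volume fraction have no effect \cite{books}. First stack layers normal to axis 3, with the active direction along axis 1 in one third of them and along axis 2 in the rest. The mean in-plane field is the same in all layers, so the tensor is at least ${\rm diag}(F/3,2F/3,0)$. Next stack this material, normal to axis 1, with an equal amount of its image under the exchange of axes 2 and 3. The same argument shows that the tensor is at least $F/3$ in every direction.

Filling the 48 wedges of a large cubic cell with symmetry-related copies makes the response exactly scalar and preserves this lower bound. No step increases the trace, as a linear trial potential shows. The response therefore tends to $F/3$. For $F=D_f$ we have $\eps_s/\kappa^2\eps_b\to(1-f)/3$, by monotonicity in $p$ and Eq.~(\ref{trace}), while $\sigma_\infty=\av\sigma\to f\sigma_g$. This proves the remainder of (iii).

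In conclusion, Eq.~(\ref{class}) gives the exact reach of the Maxwell-Wagner explanation in the colossal limit. It also fixes the best compromise between permittivity and loss. For $\sigma_b=0$ and $\eps'\gg\eps_b$, Eq.~(\ref{two}) at a single frequency becomes
\[
\eps'\,(1+\tan^2\delta)\Big[\frac1{\kappa^2\eps_b}+\frac{\omega\eps_0}{\sigma_g\tan\delta}\Big]\le1,
\]
with $\tan\delta=\eps''/\eps'$, and each $D_f$ attains equality.

For experiments, the result says how small the hidden conducting regions can be. Take the values $\eps_s\approx10^5$ and $\eps_b\approx100$ of cubic CaCu$_3$Ti$_4$O$_{12}$ \cite{review}, and treat the plateau as loss-free. Statement (iii) requires $L\gtrsim54d$, whereas the brick-layer estimate gives $L\approx1000d$. For $d=1$~nm, the absence of micrometer-sized domains does not rule out an interfacial origin, but the absence of conducting clusters larger than about 50~nm does. In general, a violation of Eq.~(\ref{two}) with independently established $L$, $d$, $\sigma_g$ and $\sigma_b$ shows that the local permittivity exceeds $\eps_b$ somewhere in the sample.

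Without such structural information, linear measurements on a macroscopic sample cannot certify a relaxational CDC as intrinsic. On scales much larger than $L$, our media respond to changes of contacts and geometry like homogeneous dielectrics with the same $\eps^*(\omega)$. Dc conduction does not change this. Adding a uniform leakage $\sigma_b=\gamma\eps_0\eps_b$ to them replaces $\hat\eps(p)$ by $(1+\gamma/p)\hat\eps(p+\gamma)$. If $\sigma_b$ and $\sigma_g$ share an activation energy, Eq.~(\ref{dir}) shows that $\eps^*$ depends only on $\omega/\sigma_g(T)$. The plateau is then independent of temperature, and the relaxation rate and dc conductivity have equal activation energies. This equality has been taken as evidence of a microscopic origin in Fe$_2$TiO$_5$ \cite{ramirez}, but by itself it cannot decide the question.

Some questions remain open. The converse in (ii) is asymptotic, with errors of order $(d/L)^{1/3}$ in Eqs.~(\ref{low}) and (\ref{up}), and the extremal structures are not proposed as models of actual ceramics. For isotropic media the ceiling on $\eps_s$ is sharp, but the full set of spectra is only bracketed: $\int(3+1/\theta)d\rho\le1$ is necessary, and $\int(3+3/\theta)d\rho\le1$ is sufficient. Finally, we have taken the local permittivity as given. Soft modes and pinned charge-density waves \cite{littlewood} can make it large, and its electronic part is limited by optical sum rules \cite{gap}. We have not proved the intrinsic limit of order $10^2$ conjectured in Ref.~\cite{source}. Our result determines how far interfaces can amplify whatever intrinsic value the material has.

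\end{document}
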